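# Global solutions and critical regularity for the nonlinear Schrödinger equation on the half-plane with Robin or Neumann data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Himonas and Mantzavinos proved that the Robin and Neumann problems for NLS on the half-plane are locally well-posed in $H^s$ for $1<s<3/2$. We prove that the defocusing cubic problem is globally well-posed for $s\ge1$, for data of any size and in the same class of boundary data. The same holds for the quintic problem when $s\ge 23/16$, and for every odd power above an explicit threshold smaller than $2$. We also extend the local theory to all $s$ at or above the scaling exponent. The borderline values $s=3/2,7/2,\dots$ are excluded throughout.

## 1. Introduction

Let $\Omega=\{(x,y)\in\mathbb R^2:y>0\}$, $H^s=H^s(\Omega)$ and $\operatorname{tr}u=u|_{y=0}$. We study
$$iu_t+\Delta u=f(u):=\mu|u|^pu,\qquad u(0)=u_0,\qquad \operatorname{tr}(u_y+\gamma u)=g. \tag{1}$$
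Here $p\in\{2,4,6,\dots\}$, $\gamma\in\mathbb R$, and $\mu=1$ (defocusing) or $\mu=-1$ (focusing).

Let $\hat g(\xi,\tau)$ be the Fourier transform in $(x,t)$ and put $\sigma=\tau+\xi^2$. The boundary space $B^s$ has the norm
$$\|g\|_{B^s}^2=\iint(1+\xi^2+|\tau|)^s\langle\sigma\rangle^{-1/2}|\hat g|^2\,d\tau\,d\xi. \tag{2}$$
Note that $1+\xi^2+|\tau|\approx1+\xi^2+|\sigma|$. So for $s\geq0$, with $\varphi_\xi(t)=e^{it\xi^2}\mathcal F_xg(\xi,t)$,
$$\|g\|_{B^s}^2\approx\int\Big(\|\varphi_\xi\|_{H^{(2s-1)/4}}^2+\langle\xi\rangle^{2s}\|\varphi_\xi\|_{H^{-1/4}}^2\Big)d\xi. \tag{3}$$
Applying a Sobolev extension operator to each $\varphi_\xi$ shows that the restrictions of elements of $B^s$ to $0<t<T$ form exactly the space $B^s_T$ of [HM]. The solution up to time $T$ depends only on this restriction, so we take $g$ to be defined for all times.

### Known results

Himonas and Mantzavinos [HM, Theorem 1.1] proved that (1) is locally well-posed in $H^s\times B^s_T$ for $1<s<3/2$. Audiard [A] proved linear Strichartz estimates on half-spaces for a class of boundary conditions that includes Neumann's, and applied them to the nonlinear Dirichlet problem. Köksal and Özsarı [KO] treated rough Neumann data on the half-line. I know of no large-data global result for (1) with general $g\in B^s$, $s<5/2$.

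More is known for Dirichlet data [BSZ, RSZ, HY, FLL]. The most complete results are those of Fan, Li and Liu [FLL]:

- They prove local well-posedness for subcritical $s\in[0,5/2)$.
- They prove defocusing global well-posedness in the boundary class of the local theory for $2\le s<5/2$.
- For $1\le s<2$, their global theorem also requires the boundary datum to lie in $H^1_{x,t}$.
- For $s<1$, their global theorem requires $p\le1$.

### New results

Call $s$ *admissible* if $s\ge s_c:=1-2/p$ and $s\notin\{\frac32,\frac72,\frac{11}2,\dots\}$. The number $s_c$ is the scaling exponent, below which the Cauchy problem on $\mathbb R^2$ is ill-posed [CCT].

Define the formal time derivatives $u^{(0)}=u_0$ and $u^{(j+1)}=i\Delta u^{(j)}-iF^{(j)}$. Here $F^{(j)}$ is the Leibniz expansion of $\partial_t^jf(u)$ with each $\partial_t^lu$ replaced by $u^{(l)}$. *Data of order $s$* are pairs $(u_0,g)\in H^s\times B^s$ such that
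$$\operatorname{tr}(\partial_y+\gamma)u^{(j)}=\partial_t^jg(0)\quad\text{whenever } s-2j>3/2. \tag{4}$$
There is no condition when $s<3/2$.

Let $S(I)=L^p(I;L^\infty)$ if $s>0$, and $S(I)=L^3(I;L^6)$ if $s=0$ (which forces $p=2$). Put $X^s(I)=C(I;H^s)\cap S(I)$. For $s>1$ this is just $C(I;H^s)$. Solutions are understood in the usual weak sense, recalled in (6).

**Theorem 1 (local theory).** Let $s$ be admissible and $\mu=\pm1$. For data of order $s$, problem (1) has a unique maximal solution belonging to $X^s([0,T])$ for all $T<T_{\max}$, where $T_{\max}>0$. Moreover:

(a) If $s>s_c$ and $T_{\max}<\infty$, then $\|u(t)\|_{H^s}\to\infty$ as $t\to T_{\max}$.

(b) For $T<T_{\max}$, the solution map is defined and Lipschitz from a neighbourhood of $(u_0,g)$ among data of order $s$ into $X^s([0,T])$.

(c) $T_{\max}$ is the same for all admissible orders $s'\in(0,s]$.

**Theorem 2 (global theory).** Let $s\ge1$ be admissible, let $(u_0,g)$ be data of order $s$, and set
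$$r_p=2-\frac{18}{7p+4},\qquad\text{so that}\quad r_2=1,\quad r_4=\tfrac{23}{16},\quad r_p<2 .$$

(a) If $\mu=1$ and $g\in B^{r_p}$, then $T_{\max}=\infty$. In particular, the defocusing problem is globally well-posed for data of any admissible order $s\ge r_p$.

(b) If $\mu=-1$, $p=2$ and $T_{\max}<\infty$, then
$$\limsup_{t\to T_{\max}}\|u(t)\|_{L^2}^2\ge\tfrac12\|Q\|_{L^2(\mathbb R^2)}^2,$$
where $Q$ is the ground state of $\Delta Q-Q+Q^3=0$.

Thus every defocusing cubic solution of [HM] is global. The constant in (b) is attained when $\gamma=0$ and $g=0$, by the radial pseudoconformal blow-up solution.

Theorem 2 is the main contribution. In Theorem 1, the range $s_c<s<3/2$ is what one expects from [A], while the critical endpoint and the range $s\ge5/2$ also go beyond the Dirichlet theory of [FLL]. I do not claim that $r_p$ is optimal for $p\ge4$, and I do not prove global existence for $s<1$.

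### Method

The energy changes at the rate $-\operatorname{Re}\int h_t\bar g\,dx$, where $h=\operatorname{tr}u$. Integrating by parts in time would require a full time derivative of $g$, which $B^s$ provides only for $s\ge5/2$.

Instead, we split $g$ at a time frequency that depends on the energy level $R$. The low frequencies are controlled by an a priori Hölder bound on $h$. For the high-frequency part $k$, we use intervals $J$ of length about $R^{-p/2}$, on which the flow is perturbative. The main part of the flux over $J$ is $O(R^{1/2}\|1_Jk\|_{B^1})$, and these norms are square summable over $J$. For $p=2$ the total is therefore linear in $R$, which rules out blow-up.

The frequency splitting is in the spirit of [Bo], and the summation of short-time estimates in the spirit of [BGT].

## 2. Preliminaries

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ inner product and norm, on $\Omega$ or on $\mathbb R$. We use the following standard facts.

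**(F1)** For $|b|<1/2$, multiplication by the indicator of an interval is bounded on $H^b(\mathbb R)$, uniformly in the interval, and $H^b(\Omega)$ is dual to $H^{-b}(\Omega)$. Even reflection is bounded from $H^s$ to $H^s(\mathbb R^2)$ for $-1/2<s<3/2$. See [LM].

**(F2)** The groups $U_\pm(t)=e^{it(\partial_x^2\pm\partial_y^2)}$ map $L^2(\mathbb R^2)$ to $L^q_tL^\rho$ when $1/q+1/\rho=1/2$ and $q>2$. Both are unitary and have $L^1\to L^\infty$ norm $O(|t|^{-1})$, so [KT] applies.

**(F3)** For $s\ge0$, $\|uv\|_{H^s}\lesssim\|u\|_{L^\infty}\|v\|_{H^s}+\|u\|_{H^s}\|v\|_{L^\infty}$. Also $H^a\cdot H^b\subset H^c$ if $a+b>0$, $c\le\min(a,b)$ and $c<a+b-1$.

**(F4)** The Gagliardo–Nirenberg inequalities give
$$\|u\|_{L^\infty}^{p+6}\lesssim\|u\|_{L^{p+2}}^{p+2}\|\nabla u\|_{L^4}^4,\qquad \|u\|_{L^{4p+2}}^{4p+2}\lesssim\|u\|_{L^{p+2}}^{p+2}\|\nabla u\|^{3p}.$$

**(F5)** For $\nu>\gamma^2$ and $\rho>3/2$, the map $w\mapsto(\Delta w-\nu w,\operatorname{tr}(w_y+\gamma w))$ is an isomorphism from $H^\rho$ onto $H^{\rho-2}\times H^{\rho-3/2}(\mathbb R)$. To invert it, solve on $\mathbb R^2$ and correct the boundary value with the multiplier $e^{-y\sqrt{\xi^2+\nu}}$.

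By (2), $\partial_t$ maps $B^s$ to $B^{s-2}$, and
$$B^s\subset H_t^{(2s-1)/4}L^2_x\quad(s\ge\tfrac12),\qquad B^s\subset C_b(\mathbb R_t;H^{s-3/2}_x)\quad(s>\tfrac32). \tag{5}$$
The second embedding is Cauchy–Schwarz in $\tau$. The first gives $B^1\subset L^2_{t,x}\cap L^4_tL^2_x$.

**Lemma 3.** Let $-1/2<s<3/2$ and let $I$ be a bounded time interval.

(a) $\|1_Ig\|_{B^s}\lesssim\|g\|_{B^s}$ uniformly in $I$. Schwartz functions supported in $t\in I$ are dense in $\{g\in B^s:g=1_Ig\}$.

(b) If $g=1_Ig$ and $|I|\le1$, replacing $\langle\sigma\rangle^{-1/2}$ by $|\sigma|^{-1/2}$ in (2) gives an equivalent norm, uniformly in $I$.

(c) If $J_1,J_2,\dots$ are non-overlapping intervals of length $\delta\le1$, then
$$\sum_j\|1_{J_j}g\|_{B^1}^2\lesssim\|g\|_{B^1}^2+\delta^{-1/2}\|g\|_{L^2_{t,x}}^2 .$$

*Proof.* (a) For $s\ge0$ use (3) and (F1). For $s<0$, the dual norm has the form (3) with time exponents $(2|s|+1)/4$ and $1/4$, so the bound follows by duality.

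For density, approximate $g$ by a Schwartz function $g'$, so that $1_Ig'$ is close to $g$. As $|J|\to0$, the function $1_Jg'$ tends to $0$ in $L^2$ and stays bounded in $B^{s'}$ for each $s'<3/2$. Hence it tends to $0$ in $B^s$. We may therefore shrink $I$ slightly and mollify in $t$.

(b) Only $|\sigma|\le1$ matters. The support condition gives $\sup_{|\sigma|\le1}|\hat\varphi_\xi(\sigma)|\lesssim\|\varphi_\xi\|_{H^{-1}}$. The function $|\sigma|^{-1/2}$ is locally integrable, and $\langle\xi\rangle^{2s}\langle\sigma\rangle^{-2}$ is bounded by a multiple of the weight in (2).

(c) By (3) it suffices to work with one function $\varphi(t)$. Extension by zero is bounded on $H^{1/4}(0,1)$, so rescaling gives
$$\|1_{J_j}\varphi\|_{H^{1/4}}^2\lesssim\iint_{J_j\times J_j}\frac{|\varphi(t)-\varphi(t')|^2}{|t-t'|^{3/2}}\,dt\,dt'+\delta^{-1/2}\|\varphi\|_{L^2(J_j)}^2.$$
Summing over $j$ handles the $H^{1/4}$ part.

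For arbitrary functions $\psi_j$, at most two of the differences $(1_{J_j}\psi_j)(t)-(1_{J_j}\psi_j)(t')$ are nonzero at a given $(t,t')$. The double-integral form of the norm and (F1) then give
$$\Big\|\sum_j 1_{J_j}\psi_j\Big\|_{H^{1/4}}^2\lesssim\sum_j\|\psi_j\|_{H^{1/4}}^2 .$$
By duality, $\sum_j\|1_{J_j}\varphi\|_{H^{-1/4}}^2\lesssim\|\varphi\|_{H^{-1/4}}^2$. ∎

## 3. The linear problem

Let $I=[t_0,t_1]$, $s>-1/2$, and $\mathcal D=\{\phi\in H^\infty(\Omega):\operatorname{tr}(\phi_y+\gamma\phi)=0\}$. We say that $u\in C(I;H^s)$ *solves the linear problem with data* $(u_0,g,F)\in H^s\times B^s\times L^1(I;H^s)$ if, for all $\phi\in\mathcal D$ and $t\in I$,
$$i(u(t)-u_0,\phi)+\int_{t_0}^t(u,\Delta\phi)=\int_{t_0}^t(F,\phi)+\int_{t_0}^t(g,\operatorname{tr}\phi). \tag{6}$$
The last term is the pairing of $1_{[t_0,t]}g$ with $\operatorname{tr}\phi$. Identity (6) is Green's formula for $iu_t+\Delta u=F$ with the boundary condition in (1). A solution of (1) is one with $F=f(u)$.

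For $h\in C(I;L^2_x)$ and a Schwartz function $k(x,t)$, put
$$\Phi_I(h,k)=(h,k)\big|_{t_0}^{t_1}-\int_I(h,k_t)\,dt .$$
This equals $\int_I(h_t,k)\,dt$ when $h$ is $C^1$ in time.

**Proposition 4.** Let $-1/2<s<3/2$ and $|I|\le1$. The linear problem has a unique solution. With $D_s=\|u_0\|_{H^s}+\|1_Ig\|_{B^s}+\|F\|_{L^1H^s}$, it satisfies
$$\|u\|_{L^\infty H^s}\lesssim D_s,\quad\|u\|_{L^3L^6}\lesssim D_0,\quad\|\nabla u\|_{L^4L^4}\lesssim D_1,\quad\|u\|_{L^qL^\infty}\lesssim D_{1-2/q} \tag{7}$$
for $2<q<\infty$. If $s\ge1$ and $h=\operatorname{tr}u$, then for all $\phi\in H^1$,
$$i(u(t)-u_0,\phi)=\int_{t_0}^t\big[(\nabla u,\nabla\phi)+(F,\phi)+(g-\gamma h,\operatorname{tr}\phi)\big], \tag{8}$$
and for all Schwartz functions $k$,
$$\Big|\Phi_I(h,k)+i\int_I(\operatorname{tr}F,k)\,dt\Big|\lesssim D_1\|1_Ik\|_{B^1}. \tag{9}$$
The constants do not depend on $I$.

Estimates of the type (7) are due to [RSZ, A]. We give a short proof covering all $\gamma$ and negative $s$, using a boundary forcing operator as in [CK, Ho].

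*Proof.* **Uniqueness.** Let $A$ be the self-adjoint operator of the form $\|\nabla\phi\|^2-\gamma\|\operatorname{tr}\phi\|^2$ on $H^1$. The space $D(A^\infty)$ is dense in $H^1$, and it lies in $\mathcal D$ by (F5). If the data vanish, (6) shows that $(u(t),e^{-itA}\phi)$ is constant, hence zero, for $\phi\in D(A^\infty)$. So $u=0$.

For the rest, concatenation and Lemma 3(a) let us assume that $|I|$ is small in terms of $s$ and $\gamma$.

**Step 1: free waves.** The function $w=U_\pm(t)\psi$ satisfies (7) on $\mathbb R^2$, with $\|\psi\|_{H^s}$ in place of $D_s$. The first three bounds follow from unitarity and (F2).

For the last, let $s=1-2/q$, $2<q_1<q$ and $1/q_1+1/\rho=1/2$. Put $a(t)=\||\nabla|^sw(t)\|_{L^\rho}$ and $b=\|\psi\|_{H^s}$. Bernstein's inequality gives
$$\|w(t)\|_{L^\infty}\lesssim\sum_{\lambda\in2^{\mathbb Z}}\min\big(\lambda^{2/q-2/q_1}a(t),\ \lambda^{2/q}b\big)\lesssim a(t)^{q_1/q}b^{1-q_1/q},$$
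and $\|a\|_{L^{q_1}}\lesssim b$ by (F2).

Let tildes denote even reflections, and set
$$v(t)=U_+(t-t_0)\tilde u_0-i\int_{t_0}^tU_+(t-t')\tilde F(t')\,dt' .$$
By Minkowski's inequality, $v$ satisfies (7). We also have
$$\|1_I\operatorname{tr}v\|_{B^s}\lesssim\|u_0\|_{H^s}+\|F\|_{L^1H^s}. \tag{10}$$
By Minkowski's inequality and Lemma 3(a), it suffices to check this for $U_+(t)\psi$. Its trace has $\varphi_\xi(t)=\frac1{2\pi}\int e^{-it\eta^2}\hat\psi(\xi,\eta)\,d\eta$.

The part $|\eta|\ge1$ has Fourier transform $(2|\eta|)^{-1}\sum_\pm\hat\psi(\xi,\pm|\eta|)$ at $\sigma=-\eta^2$, and (2) gives the bound. For the part $|\eta|<1$, all $t$-derivatives of $\varphi_\xi$ are bounded by $\|\hat\psi(\xi,\cdot)\|_{L^2(-1,1)}$. A smooth time cutoff then gives the bound.

**Step 2: Neumann data.** Let $n$ be a Schwartz function supported in $t\in I$. With $\omega=\sqrt{\sigma-i0}$, define
$$Kn=-\frac1{4\pi^2}\iint e^{ix\xi+it\tau-\omega y}\,\omega^{-1}\hat n(\xi,\tau)\,d\tau\,d\xi,\qquad y\ge0.$$
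Then $(i\partial_t+\Delta)Kn=0$ and $\operatorname{tr}\partial_yKn=n$. For $t\le t_0$, the integrand is holomorphic and rapidly decreasing in $\operatorname{Im}\tau<0$, so $Kn(t)=0$.

Substitute $\sigma=\mp\eta^2$ and use $e^{-\eta y}=\frac1\pi\int\frac{e^{ia\eta y}}{1+a^2}\,da$. This gives
$$Kn=-iU_+(t)\psi_+-\mathcal PU_-(t)\psi_-,\qquad\mathcal Pw(x,y)=\frac1\pi\int_{\mathbb R}\frac{w(x,ay)}{1+a^2}\,da,$$
where $\hat\psi_\pm(\xi,\eta)=2\cdot1_{\eta>0}\,\hat n(\xi,-\xi^2\mp\eta^2)$. By Lemma 3(b), $\|\psi_\pm\|_{H^s}\lesssim\|n\|_{B^s}$.

The dilation $w\mapsto w(x,ay)$ has norm at most

- $|a|^{-1/2}\max(1,|a|^s)$ on $H^s(\mathbb R^2)$,
- $|a|^{-1/6}$ on $L^6$ and $1$ on $L^\infty$,
- $|a|^{-1/4}\max(1,|a|)$ on $\dot W^{1,4}$.

All of these are integrable against $(1+a^2)^{-1}$, because $-1/2<s<3/2$. So $Kn$ satisfies (7) with $\|n\|_{B^s}$ in place of $D_s$. By density, $K$ extends to all $n=1_In\in B^s$.

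**Step 3: the Robin condition.** The operator $\operatorname{tr}K$ has multiplier $-\omega^{-1}$. Hence, for $t\in I$,
$$\operatorname{tr}Kn(t)=-\frac{e^{i\pi/4}}{\sqrt\pi}\int_0^{|I|}a^{-1/2}e^{ia\partial_x^2}n(t-a)\,da .$$
Each map $n\mapsto e^{ia\partial_x^2}n(\cdot-a)$ is an isometry of $B^s$. Thus $\|1_I\operatorname{tr}Kn\|_{B^s}\lesssim|I|^{1/2}\|n\|_{B^s}$. For small $|I|$, a Neumann series and (10) solve
$$n+\gamma1_I\operatorname{tr}Kn=1_I(g-\gamma\operatorname{tr}v),\qquad\|n\|_{B^s}\lesssim D_s.$$

Then $u=v+Kn$ satisfies (7). Suppose $s\ge1$. Test the equation for $v$ against $\tilde\phi$, and apply Green's formula and density to $Kn$. Since $n=g-\gamma h$ on $I$, this gives (8), and hence (6). For $s<1$, we obtain (6) by approximating the data with more regular data.

**Step 4: the flux estimate.** We prove (9) separately for $v$ and $Kn$, the term with $F$ belonging to $v$. By density we may assume that $\tilde u_0$, $\tilde F$ and $n$ are Schwartz functions.

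For an interval $J\subset I$, Cauchy–Schwarz and Lemma 3(a),(b) give
$$\Big|\int_J(\partial_t\operatorname{tr}U_+(t)\psi,k)\,dt\Big|\lesssim\iint(\xi^2+\eta^2)\,|\hat\psi|\,\big|\widehat{1_Jk}(\xi,-\xi^2-\eta^2)\big|\,d\eta\,d\xi\lesssim\|\psi\|_{H^1}\|1_Ik\|_{B^1}.$$
Now
$$v_t+i\tilde F=\partial_tU_+(t-t_0)\tilde u_0-i\int_{t_0}^t\partial_tU_+(t-t')\tilde F(t')\,dt' .$$
Using the last bound with $J=I$ and with $J=[t',t_1]$ proves (9) for $v$. Finally, by Lemma 3(b),
$$\Big|\int_I(\partial_t\operatorname{tr}Kn,k)\,dt\Big|\lesssim\iint|\tau|\,|\sigma|^{-1/2}\,|\hat n|\,|\widehat{1_Ik}|\,d\tau\,d\xi\lesssim\|n\|_{B^1}\|1_Ik\|_{B^1}.\qquad∎$$

## 4. Proof of Theorem 1

### The range $s_c\le s<3/2$

We use the fixed point scheme of [CW]. By (7), the linear solution satisfies
$$\|u\|_{X^s}\lesssim D_s,\qquad\|u\|_S\lesssim|I|^\theta D_s .$$
Here $\theta=0$ if $s=s_c$. If $s>s_c$, choose a finite $q>p$ with $1-2/q\le s$ and take $\theta=1/p-1/q>0$.

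By (F3), or by Hölder's inequality when $s=0$,
$$\begin{aligned}\|f(u)\|_{L^1H^s}&\lesssim\|u\|_S^p\|u\|_{X^s},\\ \|f(u)-f(v)\|_{L^1H^s}&\lesssim(\|u\|_S+\|v\|_S)^{p-1}(\|u\|_{X^s}+\|v\|_{X^s})\|u-v\|_{X^s}.\end{aligned} \tag{11}$$

Let $z$ be the linear solution with data $(u_0,g,0)$, and let $\Gamma u$ be the one with data $(u_0,g,f(u))$. Suppose $\|z\|_{X^s}\le a$ and $\|z\|_S\le\varepsilon\le a$. If $\varepsilon^{p-1}a$ is small enough, (11) shows that $\Gamma$ is a contraction on $\{\|u-z\|_{X^s}\le\varepsilon\}$. The fixed point is Lipschitz in the data.

The smallness condition holds on a short interval, because the time exponent of $S$ is finite. If $s>s_c$, the length of that interval depends only on $\|u_0\|_{H^s}+\|g\|_{B^s}$. This gives (a).

Uniqueness in $X^s$ follows from (11) on short intervals. For (b), divide $[0,T]$ into finitely many intervals on which $\|u\|_S$ is small. By (11), the smallness condition holds on each of them, and it persists for nearby data.

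For (c), suppose that the solution of order $s$ has a shorter lifespan than the solution of some admissible order $s'\in(0,s)$. Then its $L^pL^\infty$ norm is small on a final interval. By (7) and (11), its $H^s$ norm stays bounded there. This contradicts (a).

### The range $s>3/2$

Following Kato [K], we differentiate in time. For admissible $s>1$, let $m$ be the integer with $-1/2<s-2m<3/2$. Put
$$Y^s(I)=\bigcap_{j=0}^mC^j(I;H^{s-2j}),\qquad|u(t)|_s=\sum_{j=0}^m\|\partial_t^ju(t)\|_{H^{s-2j}}.$$

**Products.** If $s_1$ is admissible and $\max(1,s-2)<s_1\le s$, then
$$|uv|_s\lesssim|u|_{s_1}|v|_s+|u|_s|v|_{s_1}. \tag{12}$$
The undifferentiated product is covered by the first part of (F3). For $j\ge1$ and $l+j\le m$, the second part gives $H^{s_1-2l}\cdot H^{s-2j}\subset H^{s-2l-2j}$, which covers the other terms. The same estimates show that $u_0\mapsto u^{(j)}$ is Lipschitz from bounded sets of $H^s$ to $H^{s-2j}$ for $j\le m$.

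**The linear estimate.** Let $s>3/2$, $|I|\le 1$ and $F\in Y^s(I)$. Define $u^{(j)}$ using $F^{(j)}=\partial_t^jF(t_0)$, and assume (4) at time $t_0$. We claim that the linear solution lies in $Y^s$, that $\partial_t^ju(t_0)=u^{(j)}$, and that
$$|u(t)|_s\lesssim\sum_{j=0}^m\|u^{(j)}\|_{H^{s-2j}}+\|g\|_{B^s}+\int_{t_0}^t|F|_s . \tag{13}$$

Let $v_m\in C(I;H^{s-2m})$ be the solution with data $(u^{(m)},\partial_t^mg,\partial_t^mF)$ given by Proposition 4. For $j<m$, set $v_j=u^{(j)}+\int_{t_0}^tv_{j+1}$.

Suppose inductively that $v_{j+1}\in C(I;H^{s-2j-2})$ solves the problem with data $(u^{(j+1)},\partial_t^{j+1}g,\partial_t^{j+1}F)$. Then at every time, for all $\phi\in\mathcal D$,
$$(v_j,\Delta\phi)=(\partial_t^jF-iv_{j+1},\phi)+(\partial_t^jg,\operatorname{tr}\phi). \tag{14}$$
Indeed, at $t_0$ this is Green's formula together with (4), and its increment from $t_0$ to $t$ is (6) for $v_{j+1}$. Integrating (14) in time gives (6) for $v_j$.

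Since $(\Delta-\nu)\mathcal D=H^\infty$, identity (14) identifies $v_j(t)$ with the solution in (F5) whose data are $(\partial_t^jF-iv_{j+1}-\nu v_j,\ \partial_t^jg)$. By (5), $v_j\in C(I;H^{s-2j})$ and
$$\|v_j\|_{H^{s-2j}}\lesssim\|\partial_t^jF-iv_{j+1}-\nu v_j\|_{H^{s-2j-2}}+\|g\|_{B^s}.$$
Insert $\partial_t^jF=iu^{(j+1)}+\Delta u^{(j)}+\int_{t_0}^t\partial_t^{j+1}F$. Downward induction on $j$ now proves the claim, with $u=v_0$.

**The nonlinear problem.** Take $t_0=0$ and consider
$$\mathcal Z=\{u\in Y^s(I):\ \partial_t^ju(0)=u^{(j)}\text{ for }j\le m,\ \ \sup_I|u|_s\le a\}.$$
This set is nonempty when $a$ is large in terms of $\|u_0\|_{H^s}$. To see this, extend the $u^{(j)}$ to $\mathbb R^2$ and take $\sum_j\frac{t^j}{j!}\chi(t(1-\Delta))u^{(j)}$, where $\chi\in C_c^\infty$ equals $1$ near $0$.

By (12) and (13), $\Gamma$ is a contraction on $\mathcal Z$ for $a$ large and $|I|$ small, both depending only on $\|u_0\|_{H^s}+\|g\|_{B^s}$. The same estimates give Lipschitz dependence. Uniqueness in $C(I;H^s)$ follows from the first range.

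Differentiating (6) shows that a $Y^s$ solution satisfies (4) at every time, so the construction can be restarted. This proves (a) and (b) for the maximal $Y^s$ solution.

Finally, (12) gives $|f(u)|_s\lesssim|u|_{s_1}^p|u|_s$. By (13) and Gronwall's inequality, $|u|_s$ stays bounded as long as $|u|_{s_1}$ does. Finitely many such steps reduce (c) to the first range. ∎

## 5. The energy flux

Call a solution of (1) *smooth* if $g$ is a Schwartz function and $u\in Y^3=CH^3\cap C^1H^1$.

Let $u$ be a solution of order $1$ with $g\in B^r$, $r\geq 1$. On compact subintervals of $[0,T_{\max})$, it is a limit in $CH^1$ of smooth solutions whose boundary data converge in $B^r$. To see this, approximate $g$ by Schwartz functions and $u_0$ by $H^\infty$ functions. Restore (4) by adding a term $c(x)ye^{-y/\varepsilon}$, whose $H^1$ norm tends to $0$ with $\varepsilon$. Then apply Theorem 1(b),(c).

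Write $h=\operatorname{tr}u$ and
$$E(u)=\tfrac12\|\nabla u\|^2-\tfrac\gamma2\|h\|^2+\tfrac\mu{p+2}\|u\|_{L^{p+2}}^{p+2},\qquad e(u)=\|u\|_{H^1}^2+\|u\|_{L^{p+2}}^{p+2}.$$
For a smooth solution, differentiate (8) and take $\phi=u$ and $\phi=u_t$. This gives
$$\frac d{dt}\|u\|^2=2\operatorname{Im}(g,h),\qquad\frac d{dt}E(u)=-\operatorname{Re}(h_t,g). \tag{15}$$
Integrating $\partial_y(e^{-y/\ell}|w|^2)$ gives, for $\ell>0$,
$$\|\operatorname{tr}w\|^2\le\ell^{-1}\|w\|^2+2\|w\|\,\|e^{-y/(2\ell)}w_y\|. \tag{16}$$

**Proposition 5.** Let $u$ be a smooth solution on $I=[t_0,t_1]$, with $|I|\le1$ and $\mu=\pm1$. Let $1\le r<2$, $G=\|g\|_{B^r}$ and $0<\ell\le1$. Suppose that
$$R\ge2+G^2+\sup_Ie(u),\qquad\kappa\ge\int_I\!\int_\Omega e^{-y/\ell}|u_y|^2,\qquad N\ge\Lambda:=R^{p/4}.$$
Then
$$\begin{aligned}|E(u(t_1))-E(u(t_0))|\lesssim G\Big[&(R\kappa|I|)^{1/4}N^{2-r}+(R/\ell)^{1/2}(1+N^{3/2-r})\log(2N)\\&+R^{1/2}(1+|I|^{1/2}\Lambda)N^{1-r}\Big],\end{aligned} \tag{17}$$
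with a constant depending only on $p$, $\gamma$ and $r$.

*Proof.* Take a Littlewood–Paley decomposition $g=\sum_{L=1,2,4,\dots}g_L$ in time only. Thus $g_L$ has frequencies $|\tau|\le2L$, and $|\tau|\ge L/2$ if $L>1$. Put $k=\sum_{L>N^2}g_L$. By (2) and (5),
$$\|g_L\|_{L^2_{t,x}}\lesssim GL^{1/4-r/2},\qquad\|k\|_{B^1}+N^{1/2}\|k\|_{L^2_{t,x}}\lesssim GN^{1-r}. \tag{18}$$
By (15), we must estimate $\int_I(h_t,g)\,dt$.

**Step 1: a priori time regularity.** For $t<t'$ in $I$, let $w=u(t')-u(t)$ and $\theta=t'-t$. Use $\phi=w$ in (8) on $[t,t']$. We have
$$|(f(u),w)|\le\|u\|_{L^{p+2}}^{p+1}\|w\|_{L^{p+2}}\le2R,\qquad\int_t^{t'}\|g\|\lesssim R^{1/2}\theta^{3/4},\qquad\|\operatorname{tr}w\|\lesssim R^{1/4}\|w\|^{1/2}.$$
Hence $\|w\|^2\lesssim R\theta+(R\theta)^{3/4}\|w\|^{1/2}$, and Young's inequality gives
$$\|u(t')-u(t)\|^2\lesssim R|t'-t|. \tag{19}$$

Extend $h$ continuously to all times by making it constant on each side of $I$. When $t$ and $t+a$ both lie in $I$, estimate $h(t+a)-h(t)$ by (16) and (19). The remaining times at which this difference is nonzero have measure at most $2|a|$, and $\|h\|^2\lesssim R$ at all times. Therefore, for all real $a$,
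$$\|h(\cdot+a)-h\|_{L^2_{t,x}}\lesssim(R\kappa|I|)^{1/4}|a|^{1/4}+(R/\ell)^{1/2}|a|^{1/2}. \tag{20}$$

**Step 2: low frequencies.** Let $\zeta$ be a real even Schwartz function with $\hat\zeta=1$ on $[-2,2]$, and put $\zeta_L(t)=L\zeta(Lt)$. Since $h_t=0$ outside $I$ and $\int\zeta_L'=0$,
$$\int_I(h_t,g_L)\,dt=\int_{\mathbb R}(\zeta_L'*h,g_L)\,dt,\qquad\zeta_L'*h=\int\zeta_L'(a)\,[h(\cdot-a)-h]\,da .$$
By (18) and (20),
$$\Big|\int_I(h_t,g_L)\,dt\Big|\lesssim G\Big[(R\kappa|I|)^{1/4}L^{1-r/2}+(R/\ell)^{1/2}L^{3/4-r/2}\Big].$$
Summing over $L\le N^2$ gives the first two terms of (17).

**Step 3: the perturbative time scale.** For an interval $J\subset I$, put $Z=\int_J\|u\|_{L^\infty}^p\,dt$. Then $\|f(u)\|_{L^1(J;H^1)}\lesssim R^{1/2}Z$. So the quantity $D_1$ of Proposition 4, taken on $J$, is $O(R^{1/2}(1+Z))$.

By (7) and (F4), $\int_J\|u\|_{L^\infty}^{p+6}\,dt\lesssim R^3(1+Z)^4$. Hölder's inequality gives
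$$Z\lesssim(|J|\Lambda^2)^{6/(p+6)}(1+Z)^{4p/(p+6)} .$$
By continuity in the right endpoint of $J$, there is $c=c(p,\gamma)\in(0,1)$ such that $Z\le1$ whenever $|J|\le\delta:=c\Lambda^{-2}$. On such intervals, $D_1\lesssim R^{1/2}$.

**Step 4: high frequencies.** Cover $I$ by at most $1+|I|/\delta$ consecutive intervals $J_j$ of length $\delta$. Apply (9) on each $J_j\cap I$ and use Lemma 3(a):
$$\Big|\int_I(h_t,k)\,dt\Big|\lesssim R^{1/2}\sum_j\|1_{J_j}k\|_{B^1}+\int_I|(f(h),k)|\,dt.$$
Since $\delta^{-1/4}\lesssim N^{1/2}$, Cauchy–Schwarz, Lemma 3(c) and (18) give
$$\sum_j\|1_{J_j}k\|_{B^1}\lesssim(1+|I|^{1/2}\Lambda)\,GN^{1-r}.$$
By the fundamental theorem of calculus in $y$ and (F4),
$$\|f(h)\|^2\lesssim\|u\|_{L^{4p+2}}^{2p+1}\|u_y\|\lesssim R^{1+3p/4}=R\Lambda^3.$$
Consequently,
$$\int_I|(f(h),k)|\,dt\lesssim|I|^{1/2}R^{1/2}\Lambda^{3/2}GN^{1/2-r}\le GR^{1/2}|I|^{1/2}\Lambda N^{1-r}.$$
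These bounds give the third term of (17). ∎

## 6. Proof of Theorem 2

By Theorem 1(c) we may take $s=1$. Put
$$r=r_p,\qquad G=\|g\|_{B^r},\qquad R(t)=2+G^2+\sup_{[0,t]}e(u).$$
In this section constants may depend on $p$, $\gamma$ and upper bounds for $G$ and $\|u_0\|$.

Assume that $p=2$ or $\mu=1$. We claim that for $I=[t_0,t_1]\subset[0,1]\cap[0,T_{\max})$ and $R=R(t_1)$,
$$|E(u(t_1))-E(u(t_0))|+\big|\|u(t_1)\|^2-\|u(t_0)\|^2\big|\lesssim R|I|^{1/4}+R^{9/10}. \tag{21}$$
By the approximation at the start of Section 5, it suffices to prove this for smooth solutions. The mass term is $O(R^{1/2})$ by (15), so only the energy term remains.

**The case $p=2$.** Apply Proposition 5 with $r=\ell=1$, $\kappa=R|I|$ and $N=\Lambda=R^{1/2}$. The right side of (17) is $O(R|I|^{1/2}+R^{3/4}\log R)$, which proves (21).

**The case $p\ge4$, $\mu=1$.** We improve the bound for $\kappa$ by a Morawetz identity (compare [LS]). Set
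$$\ell=R^{-1/7},\quad M=\max\Big(\ell^{-1},\sup_{[0,t_1]}\|u\|^2\Big),\quad\kappa=\int_0^{t_1}\!\!\int_\Omega e^{-y/\ell}|u_y|^2,\quad W=\int_0^{t_1}\|h\|^2dt .$$
Let $b(y)=1-e^{-y/\ell}$. Since $b(0)=0$, integration by parts gives
$$\begin{aligned}\frac d{dt}\operatorname{Im}\int_\Omega b\,\bar uu_y&=\operatorname{Re}\int_\Omega\overline{(f(u)-\Delta u)}\,(2bu_y+b'u)\\&=\int_\Omega b'\Big(2|u_y|^2+\frac p{p+2}|u|^{p+2}\Big)+\operatorname{Re}\int_\Omega b''u\bar u_y+\frac1\ell\operatorname{Re}(h,g-\gamma h).\end{aligned}$$
Integrate over $[0,t_1]$, multiply by $\ell$, and drop the positive potential term. Together with (16), this yields
$$\kappa\lesssim\ell\sqrt{MR}+\ell^{-1}\sqrt{M\kappa}+1+W,\qquad W\le\ell^{-1}M+2\sqrt{M\kappa}.$$
Since $R=\ell^{-7}$ and $M\ge\ell^{-1}$, we have $\ell\sqrt{MR}\le M/\ell^2$. Young's inequality then gives $\kappa\lesssim M/\ell^2$ and $W\lesssim M/\ell$.

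The mass identity in (15) gives $M\lesssim\ell^{-1}+W^{1/2}\lesssim(M/\ell)^{1/2}$. Hence
$$M\lesssim\ell^{-1},\qquad\kappa\lesssim\ell^{-3}=R^{3/7}.$$

Apply Proposition 5 with $N=\Lambda R^{1/7}=R^{(7p+4)/28}$. The definition of $r_p$ gives $N^{2-r}=R^{9/14}$, and $N\ge R^{8/7}$ because $p\ge4$. The three terms of (17) are bounded by multiples of
$$R|I|^{1/4},\qquad R^{9/14}\log R,\qquad R^{1/2}+R|I|^{1/2},$$
respectively. This proves (21).

**Proof of (a).** We have $\|h\|^2\le2\|u\|\|u_y\|$. So for $\mu=1$ and a large constant $C_0$,
$$E(u)+C_0\|u\|^2\approx e(u). \tag{22}$$
Applying (21) on $[t_0,t]$ for each $t\in I$ gives
$$R(t_1)\le C_1R(t_0)+C_2\big(R(t_1)|I|^{1/4}+R(t_1)^{9/10}\big).$$
Choose $\delta_*>0$ with $C_2\delta_*^{1/4}\le1/4$. If $|I|\le\delta_*$, Young's inequality gives
$$R(t_1)\le2C_1R(t_0)+C_3 .$$
The step $\delta_*$ does not depend on $R$. Finitely many steps therefore bound $R$ on $[0,1]\cap[0,T_{\max})$, and Theorem 1(a) gives $T_{\max}>1$. The space $B^r$ is invariant under time translation, so the argument can be repeated from $t=1,2,\dots$. Hence $T_{\max}=\infty$.

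**Proof of (b).** Suppose the conclusion fails. Starting from a time close to $T_{\max}$, we may assume that $T_{\max}<1$ and that $\|u(t)\|^2\le\frac{1-\varepsilon}2\|Q\|_{L^2(\mathbb R^2)}^2$ throughout, for some $\varepsilon>0$.

Weinstein's inequality [W] on $\mathbb R^2$ states that $\|w\|_{L^4}^4\le2\|Q\|_{L^2}^{-2}\|w\|_{L^2}^2\|\nabla w\|_{L^2}^2$. Applied to the even reflection of $u$, it gives $\|u\|_{L^4}^4\le2(1-\varepsilon)\|\nabla u\|^2$. So (22) holds with constants depending on $\varepsilon$. The proof of (a) then gives $T_{\max}>1$, a contradiction. ∎
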